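\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\pin}{p^{\mathrm{in}}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jJ}{\langle J\rangle}
\newcommand{\dist}{\mathsf{d}}

\title[Global well-posedness with incomplete diffusion]
{Global well-posedness and entropy selection for one-dimensional cross-diffusion systems with unequal mobilities}
\author{Claude}
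\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rank-one cross-diffusion system $\partial_tu_i=\partial_x(k_iu_i\partial_x\sum_ju_j)$ for populations that avoid crowding with unequal mobilities $k_i$. For mixed populations, uniqueness has so far been known only while a strong solution exists. We prove that the two-species problem is globally well posed for large data of bounded variation with positive $H^1$ pressure, under a condition on the zeros of the faster species that covers both positive and segregated data. The whole vanishing viscosity family converges, and its limit is the only BV solution satisfying the local Shannon entropy inequality. Uniqueness and H\"older stability extend to any number of species with positive densities. As an application, we show that the selected solution can mix populations that are initially segregated.
\end{abstract}

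\maketitle

\section{Introduction}

This paper concerns the global Cauchy problem for $n\ge2$ species that are driven by a common pressure but respond to it at different rates. On the torus $\T=\R/\mathbb{Z}$, the densities $u=(u_1,\dots,u_n)$ satisfy
\begin{equation}\label{eq:sys}\tag{\textsf{Rk1}}
\partial_tu_i=\partial_x(k_iu_i\,\partial_xp),\qquad p=\sum_{i=1}^nu_i,\qquad 0<k_1<\dots<k_n .
\end{equation}
Positive weights in the pressure can be removed by rescaling the densities. The model goes back to Gurtin and Pipkin~\cite{GP}. It also arises from interacting particles~\cite{CDJ} and, with reaction terms, in tissue growth~\cite{LLP}. We write
\[
a=\sum_{i=1}^nk_iu_i,\qquad v=-p_x,\qquad J=ap_x ,
\]
so that species $i$ moves with velocity $k_iv$, and $p_t=J_x$.

Druet, Hopf and J\"ungel~\cite{DHJ} found a hyperbolic--parabolic normal form for such systems and used it to construct local classical solutions. For $n=2$, it reads
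\begin{equation}\label{eq:nf}
w_t+\frac{k_1k_2\,p}{a}\,v\,w_x=-\frac{k_2-k_1}{a}\,v^2,\qquad p_t=(ap_x)_x,\qquad
w=\frac{\log u_1}{k_1}-\frac{\log u_2}{k_2}.
\end{equation}

\subsection*{Motivation and main ideas}

Since $k_1\ne k_2$, the characteristic speed in~\eqref{eq:nf} depends on $w$, and a global theory has to allow for shocks. Across a shock, both the diffusion coefficient $a$ and the velocity $v$ jump. This creates two difficulties. First, a bound for the variation of $w$ requires regularity of $J$, which in turn requires a bound for the variation of $a$. Second, an $L^1$ estimate of Kruzhkov type for two solutions involves $\partial_x(J-\tilde J)$, which is not controlled by their $L^1$ distance.

For the first difficulty, we observe that the source term in~\eqref{eq:nf} dissipates a weighted total variation at the rate $\int J^2|u_x|\dd x$. This is precisely the rate at which the $L\log L$ norm of $J$ is produced. The two estimates therefore close for data of any size. For the second difficulty, we compare the primitives of two solutions in the maximum norm. We double variables with a nonlinear gauge whose gradients are left eigenvectors of the hyperbolic part. A corrector removes the difference of the fluxes $J$, and the remaining difference of the pressures costs only a logarithm.

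We obtain the following results.
\begin{itemize}[leftmargin=2em]
\item For two species, the vanishing viscosity approximation obeys global BV bounds for large data and converges to a unique entropy solution.
\item For any number of species, one entropy inequality implies uniqueness and H\"older stability of BV solutions. If $n\ge3$, the densities are assumed to be positive.
\item The two-species entropy solution converges exponentially fast to a steady state. It need not preserve segregation.
\end{itemize}
We do not treat vacuum, uniqueness outside the BV class, or the existence of BV solutions for $n\ge3$.

\subsection*{Comparison to earlier work}

For two species with equal mobilities, the pressure solves the porous medium equation, and general data were treated in~\cite{BGH}. For unequal mobilities, Bertsch, Gurtin, Hilhorst and Peletier~\cite{BGHP} constructed segregated solutions from segregated data. Following the local theory of~\cite{DHJ}, Hopf and J\"ungel~\cite{HJ} obtained global measure-valued solutions and a weak--strong uniqueness principle. The closest result to ours is due to Elbar~\cite{Elbar}. By compensated compactness, he proved that approximate solutions of~\eqref{eq:sys} with $n=2$ and arbitrary bounded data converge along a subsequence to a weak solution. He points out that it is not known whether uniqueness should be expected. Our data are more regular than his, and for them we obtain BV regularity, uniqueness and convergence of the whole viscous family.

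A related model has equal mobilities and different external drifts. For it, global solutions were obtained in~\cite{MP,Skr}, and non-uniqueness of weak solutions was shown in~\cite{CJSY,EP}. Finding a selection principle is posed as an open problem in~\cite{CJSY}. BV estimates for a ratio variable appear in~\cite{MP}. Parker~\cite{Parker} combines estimates for the total flux with an Ole\u{\i}nik inequality and suggests that an entropy condition restores uniqueness. In that model, the leading coefficient of the pressure equation does not depend on the composition.

Several tools are borrowed. With $p$ and $J$ frozen, \eqref{eq:sys} becomes the electrophoresis system, which is of Temple class~\cite{Temple}. The entropies $|S|$ in Section~\ref{sec:entropy} are those of the kinetic formulation of chromatography by James, Peng and Perthame~\cite{JPP}. Doubling variables for primitives comes from the theory of viscosity solutions~\cite{CL}. Absorbing a difference of driving signals into the test function is an idea of Lions and Souganidis~\cite{LS}, and the logarithmic loss is handled in the manner of Yudovich~\cite{Yud}.

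\subsection*{Outline}

Section~\ref{sec:main} states the results. Section~\ref{sec:bv} contains the uniform estimates for two species. In Section~\ref{sec:entropy}, we derive a maximum principle for primitives from the entropy inequality. Uniqueness is proved in Section~\ref{sec:unique}, and Section~\ref{sec:end} completes the two-species theory.

\subsection*{Notation}

We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, $\TV$ for the total variation on $\T$, and $\|f\|_{BV}=\|f\|_\infty+\TV(f)$. Spatial integrals are over $\T$ unless stated otherwise, and functions on $\T$ are identified with periodic functions on $\R$. We set $\langle J\rangle=(1+J^2)^{1/2}$ and $k=(k_1,\dots,k_n)$. The relation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. The dependence of the constants is specified in each section.

\section{Main results}\label{sec:main}

The Shannon entropy density and its flux coefficient are
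\[
\mathsf h(u)=\sum_{i=1}^n\frac{u_i\log u_i-u_i}{k_i},\qquad \mathsf g(u)=\sum_{i=1}^nu_i\log u_i .
\]

\begin{definition}[Entropy solution]\label{def:sol}
A \emph{BV solution} on $[0,T]$ is a distributional solution $u\in C([0,T];L^1)$ of~\eqref{eq:sys} whose components are non-negative and have positive mass, and which satisfies
\begin{equation}\label{eq:size}
\|u\|_{L^\infty(0,T;BV)}+\|p\|_{L^\infty(0,T;H^1)}+\|p_t\|_{L^2(0,T;L^2)}+\|1/p\|_{L^\infty((0,T)\times\T)}\le\Lambda
\end{equation}
for some $\Lambda<\infty$. It is an \emph{entropy solution} if, in addition,
\begin{equation}\label{eq:entropy}
\partial_t\mathsf h(u)-\partial_x(\mathsf g(u)p_x)+p_x^2\le0\qquad\text{in }\mathcal D'((0,T)\times\T).
\end{equation}
A \emph{global} entropy solution has these properties for every $T>0$.
\end{definition}

\subsection{Main results for two species}

Let $n=2$. We consider data $\uin$ with non-negative components of positive mass such that, for some $R<\infty$,
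\begin{gather}
\|\uin\|_{BV}+\|\pin\|_{H^1}+\|1/\pin\|_\infty\le R,\label{eq:data}\\
\sup_{0<\delta\le1}\TV\big((\uin_2)^\delta\big)\le R.\label{eq:zero}
\end{gather}
Condition~\eqref{eq:zero} only limits the oscillations of the faster species near the value zero. Given~\eqref{eq:data}, it holds, with a larger $R$, in each of the following cases:
\begin{itemize}[leftmargin=2em]
\item $\inf\uin_2>0$;
\item $\uin_2$ consists of finitely many monotone pieces;
\item the data are segregated, that is, $\uin_1\uin_2=0$.
\end{itemize}
For $\eps\in(0,1]$, the viscous approximation is
\begin{equation}\label{eq:visc}
\partial_tu_i^\eps=\partial_x(k_iu_i^\eps\partial_xp^\eps)+\eps\,\partial_x^2u_i^\eps,\qquad
u_i^\eps(0)=e^{\eps^2\partial_x^2}\uin_i+\eps .
\end{equation}

\begin{theorem}[Global well-posedness]\label{thm:global}
Let $n=2$ and assume~\eqref{eq:data}--\eqref{eq:zero}.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.4em]
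\item There is exactly one global entropy solution $u$ of~\eqref{eq:sys} with $u(0)=\uin$. It satisfies $\TV(u(t))\le C(k,R)(1+t)$.
\item For $\eps\le\eps_0(k,R)$, problem~\eqref{eq:visc} has a global smooth solution. As $\eps\to0$, it converges to $u$ in $C([0,T];L^1)$ for every $T$.
\item For fixed $R$, the map $\uin\mapsto u$ is continuous from $L^1$ to $C([0,T];L^1)$.
\end{enumerate}
\end{theorem}

The classical solutions of~\cite{DHJ} are entropy solutions, and their data are admissible here. For two species on $\T$, each of them therefore has a unique continuation to all times as an entropy solution.

\begin{corollary}[Large-time behaviour and mixing]\label{cor:mix}
Let $u$ be as in Theorem~\ref{thm:global}, and set $\bar p=\int\pin\dd x$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.4em]
\item There are $C,c>0$ and a profile $u^\infty$ with $u_1^\infty+u_2^\infty=\bar p$ such that $\|u(t)-u^\infty\|_1\le Ce^{-ct}$.
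\item Suppose that $\uin_1\uin_2=0$ and that the mean of $\pin$ over $\{\uin_2>0\}$ exceeds $\bar p$. Then $u_1u_2>0$ on a set of positive measure in $(0,\infty)\times\T$.
\end{enumerate}
\end{corollary}

For data as in (ii), a solution that stays segregated, like those of~\cite{BGHP}, is thus not the vanishing viscosity limit.

\subsection{An arbitrary number of species}

\begin{theorem}[Uniqueness and stability]\label{thm:unique}
Let $n\ge2$. Let $u,\tilde u$ be entropy solutions on $[0,T]$ that satisfy~\eqref{eq:size} and $\int u(0)\dd x=\int\tilde u(0)\dd x$. If $n\ge3$, assume also that $u_i,\tilde u_i\ge1/\Lambda$ for all $i$. Then
\[
\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_1\le C\|u(0)-\tilde u(0)\|_1^{\vartheta},
\]
where $C,\vartheta>0$ depend only on $k$, $\Lambda$ and $T$.
\end{theorem}

\section{Uniform BV bounds for two species}\label{sec:bv}

In this section, $n=2$ and \eqref{eq:data}--\eqref{eq:zero} hold. Unless indicated otherwise, constants depend only on $k$ and $R$.

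\subsection{Preliminaries}

The diffusion matrix of~\eqref{eq:visc} has the eigenvalues $\eps$ and $a+\eps$. By Amann's theory~\cite{Amann}, there is a smooth solution on a maximal interval $[0,T_\eps)$. Its components are positive by the scalar maximum principle, and $T_\eps=\infty$ provided that its $H^1$ norm is bounded on bounded time intervals. We drop the superscript $\eps$. In this section only, we set
\[
b=(a+\eps)^{-1},\qquad J=(a+\eps)p_x,\qquad\text{so that}\qquad p_t=J_x,\quad (bJ)_t=J_{xx}.
\]
There is $\alpha=\alpha(k,R)\in(0,1/2]$ such that, at all times,
\begin{equation}\label{eq:basic}
p\sim1,\qquad \|J\|_1\lesssim1,\qquad \|p\|_{C^\alpha(\T)}\lesssim1 .
\end{equation}
The first bound is the maximum principle. The second follows by testing $(bJ)_t=J_{xx}$ with $\sgn J$. The third is the De Giorgi--Nash estimate up to the initial time~\cite[Chapter~III, Theorem~10.1]{LSU}, since $p(0)$ is bounded in $C^{1/2}$.

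For $q\in\{1,2\}$, we introduce the functions of time
\begin{gather*}
L=1+\|J\|_\infty,\qquad D_q=\int\jJ^{q-2}J_x^2\dd x,\\
H_q=\int|J|^{q+1}|u_x|\dd x,\qquad N_q=\eps^{q+1}\int|a_x|^{q+2}\dd x .
\end{gather*}

\begin{lemma}[Interpolation]\label{l:interp}
We have $\int\jJ^{q+2}\dd x\lesssim L^{q+1}$ and $L^{q+1+\alpha}\lesssim1+D_q$.
\end{lemma}

\begin{proof}
The first bound follows from $\|J\|_1\lesssim1$. For the second, we may assume that $m:=\|J\|_\infty\ge1$. Since $J$ has a zero, there is an interval $I$ on which $m/2\le|J|\le m$, with these two values attained at its ends. By~\eqref{eq:basic}, $m|I|\lesssim|\int_Ip_x\dd x|\lesssim|I|^\alpha$, so that $|I|^{-1}\gtrsim m^{1/(1-\alpha)}\ge m^{1+\alpha}$. The Cauchy--Schwarz inequality gives $D_q\gtrsim m^q/|I|$.
\end{proof}

\subsection{The hyperbolic variable}

Let $w$ be as in~\eqref{eq:nf}. The map $u\mapsto(w,p)$ is a diffeomorphism of $(0,\infty)^2$ onto $\R\times(0,\infty)$; see~\cite{DHJ}. For $\delta\in(0,1]$, define
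\[
\omega(w)=\frac{e^{k_1w}}{1+e^{k_1w}}\,(1+e^{k_2w})^{-\delta},\qquad Y=\int\omega(w)|w_x|\dd x .
\]

\begin{lemma}[Dissipation of total variation]\label{l:tv}
Uniformly in $\delta$ and $\eps$, we have $\|u_x\|_1\lesssim1+Y$ and
\[
Y(t)+\int_0^tH_1\dd s\lesssim\frac1\delta+\int_0^t\big((1+\delta Y)L^2+LD_1^{1/2}\big)\dd s .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the equation for $w$.} The functions $\ell_i=\partial_xu_i/(k_iu_i)$ satisfy $\ell_1-\ell_2=w_x$ and $k_1u_1\ell_1+k_2u_2\ell_2=p_x$. Hence
\begin{equation}\label{eq:ell}
\ell_1=\frac{p_x+k_2u_2w_x}{a},\qquad\ell_2=\frac{p_x-k_1u_1w_x}{a},\qquad|u_x|\lesssim u_1u_2|w_x|+|J| .
\end{equation}
By~\eqref{eq:visc}, $w_t=\eps w_{xx}+k_1\ell_1(p_x+\eps\ell_1)-k_2\ell_2(p_x+\eps\ell_2)$. We insert~\eqref{eq:ell} and collect all terms containing a factor $w_x$. This gives, with a smooth function $\beta(t,x)$,
\[
w_t=\eps w_{xx}+\beta w_x-\nu J^2,\qquad\nu=\frac{k_2-k_1}{a^2(a+\eps)}\sim1 .
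\]
In the coordinates $(w,p)$, we have $\partial_wu_1=-\partial_wu_2=k_1k_2u_1u_2/a$ and $\partial_pu_i=k_iu_i/a$. Therefore $\partial_w\nu\ge0$ and $|\partial_p\nu|\lesssim1$.

\emph{Step 2: the weight.} With $\kappa=k_1/k_2<1$, we compute
\[
\omega=\frac{u_1}{u_1+u_2^\kappa}\bigg(\frac{u_2}{u_2+u_1^{1/\kappa}}\bigg)^{\delta}\sim u_1u_2^\delta,\qquad
\frac{\omega'}{\omega}\ge\frac{k_1u_2^\kappa}{u_1+u_2^\kappa}-\delta k_2 .
\]
In particular, $u_1u_2\lesssim\omega$, and~\eqref{eq:ell} yields $\|u_x\|_1\lesssim1+Y$. Moreover,
\begin{equation}\label{eq:weight}
\partial_w(\omega\nu)\ge c\,u_1u_2-C\delta\omega
\end{equation}
for some $c>0$. For $\delta\le1-\kappa$, this holds because $u_2^{\delta+\kappa}\gtrsim u_2$. For $\delta>1-\kappa$, it holds because $u_1u_2\lesssim\delta\omega$.

\emph{Step 3: the estimate.} Let $Z=\Omega(w)$ with $\Omega'=\omega$. Then $Z_t=\eps Z_{xx}+\tilde\beta Z_x-\omega\nu J^2$ with a smooth $\tilde\beta$. We differentiate in $x$ and test with $\sgn Z_x=\sgn w_x$. The drift term integrates to zero, and Kato's inequality gives
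\[
Y'\le-\int\sgn(w_x)\,\partial_x(\omega\nu J^2)\dd x
\le-\int\partial_w(\omega\nu)J^2|w_x|\dd x+C\int\big(|J||J_x|+|J|^3\big)\dd x .
\]
By~\eqref{eq:ell}, \eqref{eq:weight} and Lemma~\ref{l:interp}, this implies $Y'+cH_1\le C\big((1+\delta Y)L^2+LD_1^{1/2}\big)$.

It remains to bound $Y(0)\lesssim\TV(u_1(0))+\delta^{-1}\TV(u_2(0)^\delta)$. If $z>0$ solves the heat equation, then $z^\delta$ solves a heat equation with drift, so $\TV(z^\delta)$ does not increase. This extends to positive BV data by mollifying $z(0)^\delta$ and using lower semicontinuity. Thus
\[
\TV(u_2(0)^\delta)\le\TV\big((\uin_2+\eps)^\delta\big)\le\TV\big((\uin_2)^\delta\big)\le R .\qedhere
\]
\end{proof}

\subsection{The parabolic flux}

Let $F_q\ge0$ be defined by $F_q''(J)=\jJ^{q-2}$ and $F_q(0)=F_q'(0)=0$. Thus $F_1$ grows like $|J|\log|J|$, and $F_2(J)=J^2/2$.

\begin{lemma}[Flux estimate]\label{l:flux}
There is $\eps_0(k,R)>0$ such that, for $\eps\le\eps_0$ and $q\in\{1,2\}$,
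\[
\int F_q(J(t))\dd x+\int_0^t(D_q+N_q)\dd s\lesssim1+t+\int_0^tH_q\dd s .
\]
\end{lemma}

\begin{proof}
The function $G=JF_q'-F_q=(\jJ^q-1)/q$ satisfies $0\le G\le|J|^q$ and $(G')^2\le|J|^q\jJ^{q-2}$. By~\eqref{eq:visc},
\[
a_t-\eps a_{xx}=f:=\partial_x\big((k_1^2u_1+k_2^2u_2)bJ\big),\qquad|f|\lesssim|J_x|+|J||u_x| .
\]
Since $\partial_t(bF_q(J))=F_q'(J)J_{xx}-b_tG$ and $b_t=-b^2a_t$, integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int bF_q(J)\dd x+D_q&=\int b^2G\,(f+\eps a_{xx})\dd x\\
&\le CH_q+C\int\big(|J|^q|J_x|+\eps|J|^qa_x^2+\eps|G'||J_x||a_x|\big)\dd x .
\end{align*}
We apply Young's inequality to the two terms containing $J_x$, and we use
$\eps|J|^qa_x^2\le\eps^{q+1}|a_x|^{q+2}+|J|^{q+1}|a_x|$. The result is
\begin{equation}\label{eq:flux1}
\frac{\mathrm d}{\mathrm dt}\int bF_q(J)\dd x+\frac12D_q\le C(L^{q+1}+H_q+N_q).
\end{equation}

To bound $N_q$, let $r=(q+2)/2$. Since $a$ is bounded, integration by parts and H\"older's inequality give $\int|a_x|^{2r}\dd x\lesssim\int|a_{xx}|^r\dd x$. The regularised datum satisfies $\|a_{xx}(0)\|_r^r\lesssim\eps^{-q-1}$. Maximal $L^r$ regularity for the heat equation therefore yields
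\[
\int_0^tN_q\dd s\lesssim\eps^{q+1}\int_0^t\|a_{xx}\|_r^r\dd s\lesssim t+\eps^{q/2}\int_0^t\|f\|_r^r\dd s .
\]
As $u$ is a linear function of $(a,p)$, we have $|u_x|\lesssim|a_x|+|J|$, and hence
\[
|f|^r\lesssim\jJ^{q-2}J_x^2+\jJ^{q+2}+|J|^r|a_x|^r .
\]
For the last term, we note that
\[
\eps^{q/2}|J|^r|a_x|^r=\big(\eps^{q+1}|a_x|^{q+2}\big)^{\frac{q}{2q+2}}\big(|J|^{q+1}|a_x|\big)^{\frac{q+2}{2q+2}} .
\]
Young's inequality now shows that $\int_0^tN_q\dd s\lesssim\int_0^t(L^{q+1}+H_q+\eps^{1/2}D_q)\dd s$. We insert this bound into the time integral of~\eqref{eq:flux1} and use $\|J(0)\|_2\lesssim1$. The term $\eps^{1/2}D_q$ is absorbed for small $\eps$, and $L^{q+1}$ is absorbed by Lemma~\ref{l:interp}.
\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{p:bounds}
If $\eps\le\eps_0$, then $T_\eps=\infty$, and for every $T>0$,
\[
\sup_{t\le T}\|u_x(t)\|_1\lesssim1+T,\qquad\sup_{t\le T}\|p_x(t)\|_2^2+\int_0^T\|p_t\|_2^2\dd t\le C(k,R,T).
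\]
\end{proposition}

\begin{proof}
Let $t<\min\{T,T_\eps\}$ and $y=1+\delta Y$. We combine Lemma~\ref{l:tv} with Lemma~\ref{l:flux} for $q=1$ and absorb $LD_1^{1/2}$:
\[
Y(t)+\int_0^tD_1\dd s\lesssim\frac1\delta+\int_0^tyL^2\dd s .
\]
By Lemma~\ref{l:interp}, $yL^2\le\eta D_1+C_\eta y^m$ for every $\eta>0$, where $m=(2+\alpha)/\alpha$. Thus
\begin{equation}\label{eq:y}
y(t)\le C_0+C_0\,\delta\int_0^ty^m\dd s
\end{equation}
with $C_0=C_0(k,R)\ge1$. We choose $\delta=(2C_0)^{-m}(1+T)^{-1}$. By continuity, $y$ cannot reach $2C_0$ before time $T$. Hence $Y\lesssim1+T$, which gives the first bound.

It follows that $H_2\lesssim(1+T)L^3$. By Lemma~\ref{l:interp}, this term can be absorbed in Lemma~\ref{l:flux} for $q=2$, which gives the second bound and a bound for $\int N_2\dd s$. For fixed $\eps$, the functions $J$ and $a_x$ are therefore in $L^4$ in space and time. So $f\in L^2$, and $a$ is bounded in $H^1$. The same is then true for $u$, whence $T_\eps>T$.
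\end{proof}

\begin{remark}
Without~\eqref{eq:zero}, we can still take $\delta=1$ in~\eqref{eq:y}. Theorem~\ref{thm:global} then holds on a time interval depending only on $k$ and $R$.
\end{remark}

\section{Consequences of the entropy inequality}\label{sec:entropy}

In this section and the next, $n\ge2$, $T\le1$, and $u$ is an entropy solution satisfying~\eqref{eq:size}. Constants depend only on $k$ and $\Lambda$, and again $J=ap_x$.

\subsection{Preliminaries}

From $J_x=p_t$ and interpolation, we obtain
\begin{equation}\label{eq:reg}
\begin{gathered}
\|J\|_{L^\infty(0,T;L^2)}+\|J\|_{L^2(0,T;H^1)}+\|J\|_{L^4(0,T;L^\infty)}\lesssim1,\\
|p(t,x)-p(s,y)|\lesssim|t-s|^{1/4}+|x-y|^{1/2}.
\end{gathered}
\end{equation}
For almost every $t$, the derivative $\partial_tu_i=\partial_x(k_iu_iJ/a)$ is a measure on $\T$, and
\begin{equation}\label{eq:ut}
\|\partial_tu(t)\|_{\mathcal M(\T)}\lesssim\|J(t)\|_{H^1}.
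\end{equation}
Thus $u\in BV((0,T)\times\T)$. Let $E\subset(0,T)$ be the set of Lebesgue points of $t\mapsto J(t)\in H^1$. It has full measure, so by~\eqref{eq:size} and~\eqref{eq:ut}, $|Du|$ is concentrated on $E\times\T$.

A \emph{primitive} of $u$ is a continuous function $U:[0,T]\times\R\to\R^n$ with $\partial_xU_i=u_i$ and $\partial_tU_i=k_iu_iJ/a$. It exists by~\eqref{eq:sys}. With $P=\sum_iU_i$, we have
\begin{equation}\label{eq:U}
\|U(t)-U(s)\|_\infty\lesssim\int_s^t\|J\|_\infty\dd t',\qquad P_x=p,\qquad P_t=J=aP_{xx}.
\end{equation}
The function $P$ is differentiable at every point of $E\times\R$.

We call $(\lambda,\xi,\theta)\in[k_1,k_n]\times\R^n\times\R$ a \emph{characteristic triple} if
\[
(k_i-\lambda)\xi_i=\theta k_i\qquad\text{for all }i .
\]
For such a triple, $W=\xi\cdot U$ and $S=\xi\cdot u=W_x$ satisfy
\begin{equation}\label{eq:W}
W_t+\lambda vW_x=\theta J,\qquad S_t+(\lambda vS)_x=\theta p_t .
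\end{equation}

\subsection{Admissible jumps}

We use the structure theory of BV functions~\cite[Chapter~3]{AFP}. At a jump point, $u^+$ and $u^-$ denote the traces from the right and from the left. We write $[u]=u^+-u^-$ and $v^\pm=-J/a^\pm$.

\begin{lemma}\label{l:jump}
At every jump point of $u$ in $E\times\T$, the jump has a finite speed $\sigma$, and
\begin{equation}\label{eq:RH}
u_i^+(k_iv^+-\sigma)=u_i^-(k_iv^--\sigma)\quad\text{for all }i,\qquad v^+\le v^- .
\end{equation}
Moreover, every characteristic triple satisfies
\begin{equation}\label{eq:kin}
|S|_t+(\lambda v|S|)_x\le|\theta p_t|\qquad\text{in }\mathcal D'.
\end{equation}
\end{lemma}

\begin{proof}
We blow up isotropically at the jump point $(t_0,x_0)$. In $L^1_{\rm loc}$, the function $u$ converges to a pure jump and $J$ converges to the constant $J(t_0,x_0)$. Passing to the limit in~\eqref{eq:sys} gives the Rankine--Hugoniot conditions, which exclude a jump across a line $t=\mathrm{const}$. Passing to the limit in~\eqref{eq:entropy}, after dropping $p_x^2$, gives $[\mathsf gv]-\sigma[\mathsf h]\le0$.

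Let $m_i$ be the common value in~\eqref{eq:RH}, and suppose that $[v]\ne0$. If $m_i\neq0$, then $u_i^\pm>0$ and $k_i[v]=m_i[1/u_i]$. Also, $\sigma\sum_i[u_i]/k_i=[pv]=p[v]$. Therefore
\[
[\mathsf gv]-\sigma[\mathsf h]=p[v]+\sum_{m_i\ne0}\frac{m_i}{k_i}[\log u_i]
=[v]\bigg(p-\sum_{m_i\ne0}\frac{u_i^+u_i^-[\log u_i]}{[u_i]}\bigg).
\]
The logarithmic mean dominates the geometric mean. So each term of the last sum is at most $(u_i^+u_i^-)^{1/2}<(u_i^++u_i^-)/2$. The last factor is thus positive, and $[v]<0$.

The left-hand side of~\eqref{eq:kin} is the measure $D_t|S|-\lambda JD_x|S/a|-\lambda J_x|S/a|$. Outside the jump set, we apply the chain rule~\cite[Theorem~3.99]{AFP} to $S$ and $S/a$, which have the same sign. By~\eqref{eq:W}, the measure equals $\sgn(S)\theta p_t$ there. On the jump set, its density is a positive multiple of $[\,|S|(\lambda v-\sigma)]$. By~\eqref{eq:RH}, $m=S^\pm(\lambda v^\pm-\sigma)$ is the same on both sides. Hence
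\[
[\,|S|(\lambda v-\sigma)]=|m|\,[\sgn(\lambda v-\sigma)]\le0 .\qedhere
\]
\end{proof}

\subsection{A maximum principle for primitives}

The next lemma takes the place of backward characteristics for the first equation in~\eqref{eq:W}.

\begin{lemma}\label{l:cone}
Let $(\lambda,\xi,\theta)$ be a characteristic triple, let $(t_0,x_0)\in E\times\R$, and set $\ell=1+k_n\|J(t_0)\|_\infty/\inf a$. Then, as $h\downarrow0$,
\[
\max_{|x-x_0|\le2\ell h}W(t_0-h,x)\ge W(t_0,x_0)-h\theta J(t_0,x_0)-o(h).
\]
\end{lemma}

\begin{proof}
For $t\in[-1,0]$, set
\[
W^h(t,x)=\frac{W(t_0+ht,x_0+hx)-W(t_0,x_0)}{h}-\theta J(t_0,x_0)\,t
\]
and $c^h(t,x)=\lambda v(t_0+ht,x_0+hx)$. Below, $o(1)$ denotes functions tending to zero in $L^1$ on bounded sets. Using~\eqref{eq:W}, \eqref{eq:kin}, $t_0\in E$ and $p_t\in L^2$, we find
\[
W^h_t+c^hW^h_x=o(1),\qquad|W^h_x|_t+(c^h|W^h_x|)_x\le o(1),\qquad(|c^h|-\ell)_+=o(1).
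\]
The $W^h$ are uniformly Lipschitz in $x$ and, by~\eqref{eq:U}, equicontinuous.

If the assertion fails, there are $\gamma>0$ and a sequence $h\to0$ such that $W^h(-1,x)\le-2\gamma$ for $|x|\le2\ell$. We may assume that $W^h\to W^0$ locally uniformly. Let $X$ be smooth and non-decreasing, with $X=0$ on $(-\infty,-\gamma]$ and $X(0)>0$. Since $X'(W^h)$ is continuous and belongs to $H^1_{\rm loc}$, we may multiply the second relation by it. The function $\rho^h=|\partial_xX(W^h)|$ therefore satisfies $\rho^h_t+(c^h\rho^h)_x\le o(1)$.

We test this inequality with $\zeta=(\ell(1-t)-|x|)_+$. We have $\zeta_t+c^h\zeta_x\le(|c^h|-\ell)_+$, and $\rho^h\zeta=0$ near $t=-1$. It follows that $\rho^h\to0$ in $L^1$ on the rectangle $[-1,0]\times[-\ell/2,\ell/2]$. The same is then true for $\partial_tX(W^h)=-c^h\partial_xX(W^h)+o(1)$. Thus $X(W^0)$ is constant on the rectangle. This contradicts $X(W^0(-1,0))=0<X(W^0(0,0))$.
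\end{proof}

\section{Uniqueness and stability}\label{sec:unique}

Let $u,\tilde u$ be as in Theorem~\ref{thm:unique}, with $T\le1$, and let $U,\tilde U$ be primitives. Since the masses agree, $U-\tilde U$ is periodic. We set
\[
\dist(t)=\|U(t)-\tilde U(t)\|_\infty,\qquad\dist^*(t)=\max_{0\le s\le t}\dist(s).
\]

\subsection{A linear estimate}

\begin{lemma}\label{l:kernel}
Let $\hat a$ be smooth on $[0,2]\times\T$, with $\hat a\sim1$ and $\int_0^2\|\hat a_s\|_1^2\dd s\lesssim1$. Fix $x\in\R$. Let $\phi_0$ and $\phi_1$ solve $\phi_s=(\hat a\phi_y)_y$ on $\R$ with initial data $\mathbf 1_{(x,\infty)}$ and $\delta_x$, respectively. Let $\Psi_j$ be the sum of the integer translates of $\psi_j=\hat a\,\partial_y\phi_j$. Then, for $j\in\{0,1\}$ and $0<r\le1$,
\[
\sup_{r\le s\le2r}\big(\|\Psi_j(s)\|_1+r^{1/4}\|\Psi_j(s)\|_2\big)+\|\Psi_j\|_{L^2(r,2r;W^{1,1}(\T))}\lesssim r^{-j/2}.
\]
\end{lemma}

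\begin{proof}
For $m\in\mathbb Z$, let $I_m=x+\sqrt r\,[m,m+1]$, and let $2I_m$, $3I_m$ be its concentric dilates. By Aronson's theorem~\cite{Aronson}, the fundamental solution is at most $Cs^{-1/2}e^{-c(y-x)^2/s}$. Hence the oscillation $O_m$ of $\phi_j$ on $(r/4,2r)\times3I_m$ satisfies $O_m\lesssim r^{-j/2}e^{-cm^2}$. We write $\psi=\psi_j$. Caccioppoli's inequality gives
\[
\int_{r/2}^{2r}\int_{2I_m}\psi^2\dd y\dd s\lesssim\sqrt r\,O_m^2 .
\]
With $b=1/\hat a$, we have $(b\psi)_s=\psi_{yy}$. Let $\zeta$ be a cut-off function supported in $2I_m$, with $\zeta=1$ on $I_m$ and $|\zeta_y|\lesssim r^{-1/2}$. Then
\[
\frac{\mathrm d}{\mathrm ds}\int_\R b\zeta^2\psi^2\dd y+2\int_\R|(\zeta\psi)_y|^2\dd y=2\int_\R\zeta_y^2\psi^2\dd y-\int_\R b_s\zeta^2\psi^2\dd y .
\]
The last term is at most $C\|\hat a_s\|_1\|\zeta\psi\|_{L^2(\R)}\|(\zeta\psi)_y\|_{L^2(\R)}$. We apply the inequalities of Young and Gronwall, starting from a time in $(r/2,r)$ at which $\|\zeta\psi\|_{L^2(\R)}^2\lesssim r^{-1/2}O_m^2$. This yields
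\[
\sup_{r\le s\le2r}\|\psi\|_{L^2(I_m)}^2+\int_r^{2r}\|\psi_y\|_{L^2(I_m)}^2\dd s\lesssim r^{-1/2}O_m^2 .
\]
It remains to use $\|\cdot\|_{L^1(I_m)}\le r^{1/4}\|\cdot\|_{L^2(I_m)}$ and to sum the norms over $m$.
\end{proof}

\subsection{The parabolic component}

\begin{lemma}[Difference of the pressures]\label{l:pressure}
Let $\tau\in(0,1/2]$. There are functions $g_1,g_2\ge1$ with $\|g_1\|_{L^{3/2}(0,T)}+\|g_2\|_{L^{5/4}(0,T)}\lesssim|\log\tau|$ such that, for $t\in(0,T]$,
\begin{align}
\|P(t)-\tilde P(t)\|_\infty&\lesssim\dist(0)+t^{1/4}\dist^*(t),\label{eq:P}\\
\|p(t)-\tilde p(t)\|_\infty&\le g_1(t)\big(\dist^*(t)+\tau^{1/4}\big),\label{eq:p}\\
\|p(t)-p((t-\tau)_+)\|_\infty&\le\tau g_2(t).\label{eq:pt}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: duality.} By~\eqref{eq:U}, the function $\Pi=P-\tilde P$ satisfies
\[
\frac{\Pi_t}{a}-\Pi_{xx}=\frac{\tilde J}{a\tilde a}\,\partial_x\big(k\cdot(U-\tilde U)\big).
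\]
We extend $a$ constantly in time beyond $[0,T]$ and let $a^\eta$ be a space-time mollification. Fix $(t,x)$. By~\eqref{eq:ut}, Lemma~\ref{l:kernel} applies to $\hat a(s,y)=a^\eta(t-s,y)$, uniformly in $\eta$. The function $K_j(s)=\int_\R\Pi(t-s,y)\,\partial_y\phi_j(s,y)\dd y$ satisfies
\[
K_j'(s)=-\int\Psi_j(s)\Big(\frac{\Pi_t}{a^\eta}-\Pi_{yy}\Big)(t-s)\dd y .
\]
We insert the equation for $\Pi$ and integrate by parts, using the BV bounds for $a$ and $\tilde a$:
\begin{equation}\label{eq:K}
|K_j'(s)|\lesssim\dist(t-s)\Big(\|\Psi_j(s)\|_{W^{1,1}}\|\tilde J(t-s)\|_\infty+\|\Psi_j(s)\|_2\|\tilde J_x(t-s)\|_2\Big)+e_j^\eta(s).
\end{equation}
Here $e_j^\eta(s)=\|\Psi_j(s)\|_2\|((1/a^\eta-1/a)\Pi_t)(t-s)\|_2$. Since $\Pi_t\in L^2$, we have $e_0^\eta\to0$ in $L^1(0,t)$ and $e_1^\eta\to0$ in $L^1(\tau,t)$ as $\eta\to0$. All other bounds are uniform in $\eta$, so we omit these errors.

\emph{Step 2: proof of~\eqref{eq:P}.} We have $K_0(0+)=\Pi(t,x)$ and $|K_0(t)|\lesssim\dist(0)$. By Lemma~\ref{l:kernel} and~\eqref{eq:reg}, the integral of~\eqref{eq:K} over $(r,2r)\subset(0,t)$ is at most $Cr^{1/4}\dist^*(t)$. Summing over $r=t/2,t/4,\dots$ gives~\eqref{eq:P}.

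\emph{Step 3: proof of~\eqref{eq:p}.} Let $t\ge\tau$. The Gaussian bound and~\eqref{eq:reg} imply
\[
K_1(\tau)=-\int_\R\Pi_y(t-\tau)\,\phi_1(\tau)\dd y=-\Pi_x(t,x)+O(\tau^{1/4}).
\]
We bound $K_1(t)$ by Lemma~\ref{l:kernel} and integrate~\eqref{eq:K} over $(\tau,t)$. This gives
\begin{equation}\label{eq:A}
\begin{aligned}
\|\Pi_x(t)\|_\infty\lesssim{}&\tau^{1/4}+\min\big\{t^{-1/2}\|\Pi(0)\|_\infty,\ t^{-3/4}\|\Pi(0)\|_2\big\}\\
&+\sum_r\bigg(\frac1r\int_{(t-2r)_+}^t\dist^2\|\tilde J\|_\infty^2\dd s\bigg)^{1/2}
+\int_0^t\frac{\dist\,\|\tilde J_x\|_2}{(t-s)^{3/4}}\dd s ,
\end{aligned}
\end{equation}
where $r$ runs over the $O(|\log\tau|)$ numbers $\tau,2\tau,4\tau,\dots$ in $(0,1]$. We now bound $\dist(s)$ by $\dist^*(t)$ and factor it out. What remains of each summand, and of the last integral, is bounded in $L^2(0,T)$ by Young's convolution inequality. This proves~\eqref{eq:p} for $t\ge\tau$. For $t<\tau$, a difference quotient of step $\sqrt t$ and~\eqref{eq:reg} give $\|\Pi_x(t)\|_\infty\lesssim t^{-1/2}\dist(t)+\tau^{1/4}$.

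\emph{Step 4: proof of~\eqref{eq:pt}.} For $t\le2\tau$, the left-hand side is at most $C\tau^{1/4}\lesssim\tau t^{-3/4}$. For $t>2\tau$, we apply~\eqref{eq:A} to the primitives $U(\cdot+\tau)$ and $U$, at time $t-\tau$ and with $\tau^4$ in place of $\tau$. For this pair, \eqref{eq:reg} and~\eqref{eq:U} give $\|\Pi(0)\|_2+\|\dist\|_{L^4(0,T-\tau)}\lesssim\tau$. So the first line of~\eqref{eq:A} is at most $C\tau t^{-3/4}$. Each summand in the second line has norm $O(\tau)$ in $L^2$, and the last integral has norm $O(\tau)$ in $L^{4/3}$. Since $t^{-3/4}\in L^{5/4}(0,1)$, the claim follows.
\end{proof}

\subsection{A gauge for the hyperbolic components}

For $z\in\R^n$, let
\[
\mathcal R_z(\lambda)=\sum_{i=1}^n\frac{k_iz_i}{k_i-\lambda}.
\]
We define compact intervals $I_1,\dots,I_{n-1}$ and a weight $\theta(\lambda)\ge0$ as follows.
\begin{itemize}[leftmargin=2em]
\item If $n=2$, let $I_1=[k_1,k_2]$ and $\theta(\lambda)=(\lambda-k_1)(k_2-\lambda)$.
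\item If $n\ge3$, let $I_j=[k_j+\eta,k_{j+1}-\eta]$ and $\theta\equiv1$. Here $\eta=\eta(k,\Lambda)>0$ is so small that the $I_j$ are non-empty and
\begin{equation}\label{eq:ends}
\mathcal R_z(k_j+\eta)\le-1,\qquad\mathcal R_z(k_{j+1}-\eta)\ge1\qquad\text{for all }z\in[\Lambda^{-1},\Lambda]^n .
\end{equation}
\end{itemize}
The functions $\xi_i(\lambda)=\theta(\lambda)k_i/(k_i-\lambda)$ extend continuously to each $I_j$, and $(\lambda,\xi(\lambda),\theta(\lambda))$ is a characteristic triple. For $\mu>0$, we define
\begin{equation}\label{eq:gauge}
\Gamma(z,\mu)=\max_{1\le j<n}\ \min_{\lambda\in I_j}\big(\xi(\lambda)\cdot z-\theta(\lambda)\mu\big).
\end{equation}
This function is Lipschitz continuous, and it is non-increasing in $\mu$. Its key property is that it has no concave kinks where it is positive.

\begin{lemma}\label{l:gauge}
Let $\Gamma(z,\mu)>0$, and let $j$ attain the maximum in~\eqref{eq:gauge}. Then the minimum over $I_j$ is attained at a single point $\lambda$. As $(\dot z,\dot\mu)\to0$,
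\begin{equation}\label{eq:support}
\Gamma(z+\dot z,\mu+\dot\mu)\ge\Gamma(z,\mu)+\xi(\lambda)\cdot\dot z-\theta(\lambda)\dot\mu-o(|\dot z|+|\dot\mu|).
\end{equation}
\end{lemma}

\begin{proof}
For $n=2$, we minimise the quadratic polynomial
\begin{equation}\label{eq:quad}
-k_1z_1(k_2-\lambda)+k_2z_2(\lambda-k_1)-\mu(\lambda-k_1)(k_2-\lambda),
\end{equation}
which is strictly convex.

Let $n\ge3$, and set $m=\max_l\min_{I_l}\mathcal R_z>0$. The function $\mathcal R_z$ has $N\ge1$ poles, all of them simple. They divide the circle $\R\cup\{\infty\}$ into $N$ arcs. Each arc contains $\infty$ or one of the intervals $I_l$, and hence a point where $\mathcal R_z\le m$. Counted with multiplicity, the roots of $\mathcal R_z=m$ in an arc are therefore at least as many as the ends of that arc at which $\mathcal R_z\to+\infty$. Each pole contributes exactly one such end, and the equation has at most $N$ roots in total. So the two numbers agree on every arc.

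Suppose that the value $m$ were attained at two points of $I_j$. These would be simple roots, they would be the only roots in their arc, and $\mathcal R_z$ would tend to $+\infty$ at both ends of the arc. Then $\mathcal R_z<m$ between them, contradicting $m=\min_{I_j}\mathcal R_z$.

In both cases, uniqueness implies that the minimisers in $I_j$ for $(z+\dot z,\mu+\dot\mu)$ converge to $\lambda$. Evaluating at these minimisers gives~\eqref{eq:support}.
\end{proof}

Next, we compare the gauge with $\dist$. We fix a time and write $z(x,y)=U(x)-\tilde U(y)$.

\begin{lemma}\label{l:equiv}
The following statements hold.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.4em]
\item For either sign, $\Gamma(\pm z(x,y),\mu)\le C\dist$. Moreover, $\Gamma(\pm z(x,y),\mu)\le0$ for large $|x-y|$, uniformly in $\mu>0$.
\item If $\Gamma(\pm z(x,y),\mu)>0$ and $\lambda$ is as in Lemma~\ref{l:gauge}, then $\theta(\lambda)|x-y|\lesssim\dist+\mu$.
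\item Let $z\in\R^n$ with $\sum_iz_i=0$, and let $M\ge0$. If $\Gamma(z,\mu)\le M$ and $\Gamma(-z,\mu)\le M$, then $|z|\lesssim M+\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z(x,y)=(x-y)\bar u+O(\dist)$, where $\bar u$ is the mean of $u$ between $y$ and $x$.

Let $n\ge3$. By~\eqref{eq:ends}, $\Gamma(\pm z(x,y),\mu)\le C\dist-|x-y|$, which proves (i) and (ii). In (iii), the intermediate value theorem provides points $\lambda_j\in I_j$ with $|\mathcal R_z(\lambda_j)|\le M+\mu$. Moreover, $\mathcal R_z(0)=0$. The polynomial $\mathcal R_z(\lambda)\prod_i(k_i-\lambda)$ has degree at most $n-1$, and it is $O(M+\mu)$ at $n$ uniformly separated points. By Lagrange interpolation, it is $O(M+\mu)$ at each $k_i$, which is (iii).

Let $n=2$. Evaluating~\eqref{eq:quad} at the endpoints shows that $\Gamma(z,\mu)\le(k_2-k_1)\min\{-k_1z_1,k_2z_2\}$. This gives (i), because $\bar u\ge0$ and both masses are positive. In (ii), either $\lambda$ is an endpoint and $\theta(\lambda)=0$, or the derivative of~\eqref{eq:quad} vanishes at $\lambda$. In the latter case, $|k\cdot z(x,y)|\lesssim\mu$, and we use $k\cdot\bar u\gtrsim1$. In (iii), one of $\pm z$ equals $(-s,s)$ with $s\ge0$. For this vector, \eqref{eq:quad} is at least $k_1(k_2-k_1)s-C\mu$.
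\end{proof}

\subsection{Doubling of variables}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We first assume that $T\le1$, and we fix $\tau\in(0,1/2]$.

\emph{Step 1: the functional.} Let $Q(t,x)=\tau^{-1}\int_{t-\tau}^tP(s_+,x)\dd s$. This function is $C^1$. By~\eqref{eq:reg}, \eqref{eq:U} and~\eqref{eq:pt},
\begin{equation}\label{eq:Q}
|Q-P|+|Q_x-p|\lesssim\tau^{1/4},\qquad|Q_t(t,x)-Q_t(t,y)|\le g_2(t)|x-y| .
\end{equation}
We define
\begin{align*}
z(t,x,y)&=U(t,x)-\tilde U(t,y),\\
\chi(t,x,y)&=(P-Q)(t,x)-(\tilde P-Q)(t,y),\\
\gamma(t)&=\max_{s\le t}\|P(s)-\tilde P(s)\|_\infty+2\sup|P-Q|+\tau^{1/4}.
\end{align*}
Then $|\chi|<\gamma\lesssim\dist^*+\tau^{1/4}$, and $\gamma$ is non-decreasing. Our functional is
\[
M(t)=\max\Big\{0,\ \sup_{x,y,\pm}\Gamma\big(\pm z(t,x,y),\ \gamma(t)\pm\chi(t,x,y)\big)\Big\},
\]
where the two signs agree. It is absolutely continuous by~\eqref{eq:U}. We claim that
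\begin{equation}\label{eq:Md}
M\lesssim\dist\lesssim M+\gamma .
\end{equation}
The first inequality is Lemma~\ref{l:equiv}\,(i). For the second, given $x$, choose $y$ with $\tilde P(t,y)=P(t,x)$. Then $|x-y|\le\Lambda\gamma$. Lemma~\ref{l:equiv}\,(iii) with $\mu=2\gamma$ gives $|z(t,x,y)|\lesssim M+\gamma$, and hence $|z(t,x,x)|\lesssim M+\gamma$.

\emph{Step 2: a differential inequality.} Let $t_0$ belong to the set $E$ of both solutions. Suppose that $M$ is differentiable at $t_0$ and that $M(t_0)>0$. By Lemma~\ref{l:equiv}\,(i) and invariance under $(x,y)\mapsto(x+1,y+1)$, the supremum is attained at some $(x_0,y_0)$ for some sign. Let $\lambda$ be given by Lemma~\ref{l:gauge}, and set $(\xi,\theta)=\pm(\xi(\lambda),\theta(\lambda))$ with that sign. We abbreviate
\[
\ell(t)=1+\|J(t)\|_\infty+\|\tilde J(t)\|_\infty,\qquad\Delta=J(t_0,x_0)-\tilde J(t_0,y_0).
\]
We apply Lemma~\ref{l:cone} to $u$ with the triple $(\lambda,\xi,\theta)$, and to $\tilde u$ with $(\lambda,-\xi,-\theta)$. This yields points $x_h,y_h$ with $|x_h-x_0|+|y_h-y_0|\lesssim\ell(t_0)h$. Let $\dot z$ and $\dot\chi$ be the increments of $z$ and $\chi$ from $(t_0,x_0,y_0)$ to $(t_0-h,x_h,y_h)$. Both are $O(h)$, and Lemma~\ref{l:cone} states that
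\[
\xi\cdot\dot z\ge-h\theta\Delta-o(h).
\]
Since $P$, $\tilde P$ and $Q$ are differentiable at time $t_0$,
\begin{align*}
\dot\chi={}&-h\Delta+h\big(Q_t(t_0,x_0)-Q_t(t_0,y_0)\big)\\
&+(p-Q_x)(t_0,x_0)\,(x_h-x_0)-(\tilde p-Q_x)(t_0,y_0)\,(y_h-y_0)+o(h).
\end{align*}
As $\gamma(t_0-h)\le\gamma(t_0)$ and $\Gamma$ is non-increasing in $\mu$, inequality~\eqref{eq:support} gives
\[
M(t_0-h)\ge M(t_0)+\xi\cdot\dot z-\theta\dot\chi-o(h).
\]
The terms containing $\Delta$ cancel. Using~\eqref{eq:Q}, we obtain at time $t_0$
\[
M'\le g_2\,\theta(\lambda)|x_0-y_0|+C\ell\,\big(\tau^{1/4}+\|p-\tilde p\|_\infty\big).
\]
We estimate the right-hand side by Lemma~\ref{l:equiv}\,(ii) and~\eqref{eq:p}. Since $M'=0$ almost everywhere on $\{M=0\}$, we conclude that
\begin{equation}\label{eq:ode}
M'\le g\,(\dist^*+\tau^{1/4})\quad\text{a.e.\ in }(0,T),\qquad g:=C(g_2+\ell g_1).
\end{equation}
By~\eqref{eq:reg}, $\ell$ is bounded in $L^4(0,T)$. Thus $\|g\|_{L^{12/11}}\lesssim|\log\tau|$, and $\int_0^tg\dd s\lesssim t^{1/12}|\log\tau|$.

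\emph{Step 3: conclusion.} Combining~\eqref{eq:Md}, \eqref{eq:ode} and~\eqref{eq:P}, we find
\[
\dist^*(t)\lesssim\dist(0)+\tau^{1/4}+t^{1/4}\dist^*(t)+\int_0^tg\,(\dist^*+\tau^{1/4})\dd s .
\]
For $t\le t_*(k,\Lambda)$, the third term can be absorbed. After decreasing $t_*$, independently of $\tau$, Gronwall's lemma gives
\[
\dist^*(t)\lesssim\big(\dist(0)+\tau^{1/4}\big)\,\tau^{-1/8}\qquad\text{for }t\le\min\{t_*,T\}.
\]
We take $\tau=\min\{\dist(0)^4,1/2\}$, or let $\tau\to0$ if $\dist(0)=0$. This yields $\dist^*(t)\lesssim\dist(0)^{1/2}+\dist(0)$.

For general $T$, we normalise $U(0,0)=\tilde U(0,0)$, so that $\dist(0)\le\|u(0)-\tilde u(0)\|_1\lesssim1$. Iterating over $N=\lceil T/t_*\rceil$ intervals gives $\dist^*(T)\le C\,\dist(0)^{2^{-N}}$. Finally, comparing $f'$ with a difference quotient shows that periodic functions satisfy
\begin{equation}\label{eq:int}
\|f'\|_1\le h\TV(f')+2h^{-1}\|f\|_1\qquad\text{for all }h>0 .
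\end{equation}
Hence $\|u(t)-\tilde u(t)\|_1\lesssim\dist(t)^{1/2}$, which completes the proof.
\end{proof}

\section{Global entropy solutions for two species}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By~\eqref{eq:basic} and Proposition~\ref{p:bounds}, the functions $u^\eps$ satisfy~\eqref{eq:size} with $\Lambda=\Lambda(k,R,T)$. Their time derivatives are bounded in $L^\infty(0,T;H^{-2})$. By the Aubin--Lions lemma, every sequence $\eps\to0$ has a subsequence along which $u^\eps\to u$ in $C([0,T];L^1)$ and $p^\eps_x\rightharpoonup p_x$ in $L^2((0,T)\times\T)$, for every $T$. The $u^\eps$ are uniformly bounded, so $u$ is a BV solution with $u(0)=\uin$ and $\TV(u(t))\le C(1+t)$.

Since $\mathsf h$ is convex,
\[
\partial_t\mathsf h(u^\eps)-\partial_x(\mathsf g(u^\eps)p^\eps_x)+(p_x^\eps)^2\le\eps\,\partial_x^2\mathsf h(u^\eps).
\]
Weak lower semicontinuity gives~\eqref{eq:entropy}. By Theorem~\ref{thm:unique}, the entropy solution is unique, and so the whole family converges. This proves (i) and (ii).

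For (iii), take data that converge in $L^1$ within the admissible class with fixed $R$. The corresponding solutions satisfy~\eqref{eq:size} uniformly. By the same compactness argument, they are precompact in $C([0,T];L^1)$, and every limit point is the entropy solution with the limiting datum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mix}]
(i) By~\eqref{eq:basic}, $a\sim1$ uniformly in time. Testing $p_t=(ap_x)_x$ with $p-\bar p$ and using Poincar\'e's inequality gives
\[
\|p(t)-\bar p\|_2+\|p_x\|_{L^2((t,\infty)\times\T)}\le Ce^{-ct}.
\]
Hence $\|U(t+s)-U(t)\|_1\le Ce^{-ct}$ for $s\in[0,1]$. By~\eqref{eq:int} and the linear bound for the total variation, $\|u(t+s)-u(t)\|_1\le C(1+t)^{1/2}e^{-ct/2}$. Summing over unit time intervals proves the claim, with a smaller $c$.

(ii) Suppose that $u_1u_2=0$ almost everywhere. Then $\varphi=u_2/p$ is locally of bounded variation and takes values in $\{0,1\}$. So $D_t\varphi$ is concentrated on the jump set, where its density is a positive multiple of $-\sigma[\varphi]$. By~\eqref{eq:RH}, $k_iv=\sigma$ on the side occupied by species $i$. Therefore
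\[
0\ge[v]=\Big(\frac1{k_2}-\frac1{k_1}\Big)\sigma[\varphi],
\]
which shows that $D_t\varphi\le0$. Thus $u_2(t)$ vanishes outside $A=\{\uin_2>0\}$ for all $t$. Conservation of mass now gives
\[
\int_A\pin\dd x=\int u_2(t)\dd x\le\int_Ap(t)\dd x\longrightarrow|A|\,\bar p\qquad\text{as }t\to\infty .
\]
This contradicts the hypothesis.
\end{proof}

\end{document}
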